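\documentclass[reqno]{amsart}
\usepackage{amssymb,mathrsfs,fullpage,hyperref}
\usepackage[matrix,arrow]{xy}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem*{theoremA}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\A}{\mathscr{A}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ot}{\otimes}
\newcommand{\ep}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\adm}{\mathrm{adm}}
\newcommand{\gr}{\mathrm{gr}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\Vect}{Vect}
\DeclareMathOperator{\Bord}{Bord}
\DeclareMathOperator{\Ev}{Ev}
\DeclareMathOperator{\wt}{wt}

\title{Cochain valued TQFTs via odd dual numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

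\begin{document}

\begin{abstract}
We give a short proof of a theorem of Czenky and Negron: the TQFT which De Renzi et al.\ attach to a finite modular tensor category $\A$ extends to a symmetric monoidal functor from $\Ch(\A)$-labeled ribbon bordisms to linear cochains, with Hom complexes as state spaces. We define the extension as a sum over the degrees of the edges, and let the labels depend on an odd parameter $\ep$ with $\ep^2=0$. Each differential then becomes an automorphism $1+\ep d$, and one cancellation along the edges shows that every bordism acts by a cochain map. Preservation of homotopy equivalences follows as well.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

Let $\A$ be a finite modular tensor category, not necessarily semisimple. De Renzi, Gainutdinov, Geer, Patureau-Mirand, and Runkel \cite{DGGPR} associate to $\A$ a $3$-dimensional field theory
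\[
Z_{\A}:\Bord^{\adm}_{\A}\to \Vect,
\]
defined on bordisms which carry admissible $\A$-labeled ribbon graphs. Czenky and Negron \cite{CN} showed that the labels may be taken in the category $\Ch(\A)$ of finite length cochains, in which case the values are linear cochains. Their theorem is the first step in Negron's construction of derived TQFTs \cite{Negron}.

The proof in \cite{CN}, which is the only one we know of, has two stages. A graded theory is first obtained by inverting an equivalence between additively completed, reduced bordism categories \cite[Sections 6, 7, Appendix A]{CN}. A differential is then introduced, and is shown to commute with permutations, coupons, cups, and caps through separate signed calculations. General bordisms are cut into such pieces by induction \cite[Sections 10, 11]{CN}. In this text we replace the first stage with a formula, and the second with a single argument which treats all bordisms at once.

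\subsection{Results}

We prove the main theorem of \cite{CN} in its full generality.

\begin{theoremA}[\ref{thm:main}]
Let $\A$ be a ribbon tensor category. Every reasonable theory $Z:\Bord^{\adm}_{\A}\to\Vect$ extends to a symmetric monoidal functor
\[
Z^\ast:\Bord^{\adm}_{\Ch(\A)}\to \Ch(\Vect)
\]
which lifts the graded base change of $Z$. When $\A$ is modular and $Z=Z_{\A}$, a connected genus $g$ surface with labels $x_1,\dots,x_n$ has state space
\[
Z^\ast_{\A}(\Sigma_x)\cong \Hom^\ast_{\A}(\one,E^{\ot g}\ot x_1^{\pm}\ot\cdots\ot x_n^{\pm}),
\]
naturally in the labels. Here $E$ is the canonical end.
\end{theoremA}

The state spaces are, by construction, total complexes for multilinear functors. So the second theorem of \cite{CN} takes only a few more lines.

\begin{theoremA}[\ref{thm:htop}]
The functor $Z^\ast$ sends algebraic homotopy equivalences to homotopy equivalences.
\end{theoremA}

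\subsection{The argument and its sources}

Adjoin a parameter $\ep$ of degree $-1$ with $\ep^2=0$. A cochain $x$ then has an automorphism $\gamma_x=1+\ep d_x$. The Leibniz rule says that $\gamma$ respects tensor products, and the cochain maps are the graded maps which commute with $\gamma$. Given a $\Ch(\A)$-labeled graph, insert $\gamma\gamma^{-1}$ on each edge and push the two factors to opposite ends. At internal vertices they cancel. The factors which remain at the boundary say that the bordism commutes with the differential.

The ingredients have precedents. Multiplying a TQFT by the graphical calculus of a symmetric category is an idea of Runkel, Szegedy, and Watts \cite[Section 4.3]{RSW}. The sum over degrees, which we take as a definition, appears without $\ep$ in \cite[Sections 9.3, 12.4]{CN} as a consequence of the construction there. Pushing a monoidal natural isomorphism to the ends of the edges is the method of \cite[Lemma A.2]{CN}, where it serves to exchange the labeling category for an equivalent one. Auxiliary odd parameters are a standard device in superalgebra \cite{DM}. Our contribution is the observation that the direct formula still makes sense after adjoining $\ep$, and that the differential is then itself a monoidal natural isomorphism.

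No result of \cite{CN} is used in our construction. The outside inputs are the Reshetikhin--Turaev functor \cite{Turaev} and, in the modular case, the theory $Z_{\A}$ itself (Theorem \ref{thm:dggpr}).

\subsection{Structure}

Sections \ref{sect:cats} and \ref{sect:bords} fix the algebraic and topological language. The sum over degrees is introduced in Section \ref{sect:base}, and the functor $Z^\ast$ is constructed in Section \ref{sect:diff}. Section \ref{sect:states} treats state spaces and homotopies. Appendix \ref{sect:compare} checks that our graded theory is the one from \cite{CN}.

\section{Categories and monoidal structures}\label{sect:cats}

Throughout, $\A$ is a ribbon tensor category over an algebraically closed field $k$, and $\Vect$ is the category of finite-dimensional vector spaces. We suppress associators. For an object or morphism $x$ in a ribbon category we write $x^+=x$ and $x^-=x^\ast$. For a list $(x_i)$ indexed by a finite ordered set $I$ whose elements carry signs, we write
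\[
x_I=\ot_{i\in I}\,x_i^{\pm}.
\]

\subsection{Graded objects and cochains}

Let $\A^{\ZZ}$ be the ribbon category of finitely supported graded objects $x=(x^m)$ and degree $0$ maps. Its braiding on $x^m\ot y^n$ is $(-1)^{mn}$ times that of $\A$. We take $(x^\ast)^{-m}=(x^m)^\ast$, and define the twist and the evaluation $ev:x^\ast\ot x\to\one$ degree by degree. Homogeneous maps of any degree are tensored by the Koszul rule
\[
(h\ot h')|_{x^m\ot y^n}=(-1)^{m|h'|}\,h^m\ot h'^n.
\]
For such maps one has the usual identities
\begin{equation}\label{eq:koszul}
(h\ot h')(f\ot f')=(-1)^{|h'||f|}\,hf\ot h'f',\qquad c\,(h\ot h')=(-1)^{|h||h'|}(h'\ot h)\,c,
\end{equation}
where $c$ is the braiding. Associators and twists commute with homogeneous maps.

The category $\Ch(\A)$ of finite length cochains is ribbon, and the forgetful functor to $\A^{\ZZ}$ preserves all of the structure. In particular $ev$ is a cochain map. The differential on a product is $d_{x\ot y}=d_x\ot 1+1\ot d_y$.

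\subsection{An odd parameter}

\begin{definition}
The category $\A^\ep$ has the same objects as $\A^{\ZZ}$. A morphism $x\to y$ is an expression $f+\ep h$, where $f,h:x\to y$ are homogeneous of degrees $0$ and $1$ respectively. We set
\[
(f+\ep h)(f'+\ep h')=ff'+\ep(hf'+fh'),\qquad (f+\ep h)\ot(f'+\ep h')=f\ot f'+\ep(h\ot f'+f\ot h').
\]
\end{definition}

No term in these formulas contains two odd maps, so the signs in \eqref{eq:koszul} never occur. Hence $\ot$ is a bifunctor on $\A^\ep$, and the structure maps of $\A^{\ZZ}$ remain natural. They make $\A^\ep$ a linear ribbon category which contains $\A^{\ZZ}$. In the case $\A=\Vect$ we obtain a symmetric category $\Vect^\ep$ with trivial twist.

For a cochain $x$, let $\gamma_x=1+\ep d_x$. This is an automorphism in $\A^\ep$, with inverse $1-\ep d_x$.

\begin{lemma}\label{lem:gamma}
Let $x$ and $y$ be cochains.
\begin{enumerate}
\item[(a)] A degree $0$ map $f:x\to y$ is a cochain map if and only if $\gamma_yf=f\gamma_x$.
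\item[(b)] $\gamma_{\one}=1$ and $\gamma_{x\ot y}=\gamma_x\ot\gamma_y$.
\item[(c)] $\gamma_{x^\ast}=(\gamma_x^{-1})^\ast$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a) and (b), compare coefficients of $\ep$. Applying both to $ev$ gives $ev\,(\gamma_{x^\ast}\ot\gamma_x)=ev$. So $ev\,(\gamma_{x^\ast}\ot 1)=ev\,(1\ot\gamma_x^{-1})$, and this equation characterizes the transpose of $\gamma_x^{-1}$.
\end{proof}

\subsection{Matrix entries}\label{sect:entries}

Consider the bilinear functor
\begin{equation}\label{eq:prod}
\Vect^\ep\times\A\to\A^\ep,\qquad (V,a)\mapsto V\ot a=(V^m\ot_k a)_{m}.
\end{equation}
As $a$ lies in degree $0$, the unsigned identification $(V\ot a)\ot(W\ot b)=(V\ot W)\ot(a\ot b)$ makes this a ribbon functor. So composites, tensor products, and transposes of morphisms $\varphi\ot u$ are computed in each factor separately. Working degree by degree, we also have
\begin{equation}\label{eq:hom}
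\Hom_{\A^\ep}(V\ot a,W\ot b)=\Hom_{\Vect^\ep}(V,W)\ot_k\Hom_{\A}(a,b).
\end{equation}

Let $k(p)$ be $k$ placed in degree $p$, and let $\sigma:k(p)\to k(p+1)$ be the degree $1$ map $1\mapsto 1$. The space $\Hom_{\Vect^\ep}(k(p),k(q))$ is spanned by $1$ if $q=p$, is spanned by $\ep\sigma$ if $q=p+1$, and vanishes otherwise. Thus, when $V$ and $W$ are lines, every element of \eqref{eq:hom} is a pure tensor.

Each object of $\A^\ep$ is a finite biproduct $x=\oplus_m k(m)\ot x^m$. By dualizing and tensoring we get, for any signed list,
\[
x_I=\bigoplus_{m:I\to\ZZ}k(m)_I\ot x^m_I,\qquad\text{where}\quad k(m)_I=\ot_i\,k(m_i)^{\pm}\quad\text{and}\quad x^m_I=\ot_i\,(x_i^{m_i})^{\pm}.
\]
A morphism $x_I\to y_J$ in $\A^\ep$ is therefore a matrix whose \emph{entries} are pure tensors $\varphi\ot u$. Composition is matrix multiplication. The entries of a tensor product or transpose of morphisms are the tensor products or transposes of their entries.

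\section{Ribbon bordisms and evaluation functors}\label{sect:bords}

\subsection{Marked surfaces and ribbon bordisms}

For a ribbon category $\sC$ we use the symmetric monoidal category $\Bord_{\sC}$ of \cite[Sections 3, 4]{CN}, whose definition we recall.

An object $\Sigma_x$ is a closed oriented surface with an ordered finite set $I$ of framed points, each having a sign and a label $x_i$ in $\sC$. A morphism $(M,T)$ is an oriented $3$-dimensional bordism with an embedded ribbon graph, taken up to diffeomorphism and isotopy. Each edge $e$ runs from a tail to a head and is labeled by an object $x_e$. A positive marking is a tail on the incoming boundary and a head on the outgoing boundary. For negative markings it is the reverse.

At an internal vertex $v$, the ends of edges, or \emph{legs}, are divided into ordered sets $\mathrm{in}(v)$ and $\mathrm{out}(v)$. Incoming heads and outgoing tails are positive, and the other legs are negative. The vertex is labeled by a morphism
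\[
f_v:x_{\mathrm{in}(v)}\to x_{\mathrm{out}(v)}.
\]
Bordisms compose by gluing, and any circle without vertices which results is given a vertex labeled by the identity. The tensor product is disjoint union. Surfaces and bordisms also carry anomaly data, which none of our operations alter.

Now let $\sC$ be one of $\A$, $\A^{\ZZ}$, $\A^\ep$, $\Ch(\A)$. Call an edge \emph{projective} if its label is projective in $\A$ in every degree. A bordism is \emph{admissible} if each component of $M$ has nonempty outgoing boundary or contains a projective edge. These bordisms form the symmetric monoidal subcategory $\Bord^{\adm}_{\sC}$.

\subsection{Bead moves}

A \emph{bead} is a vertex with one incoming and one outgoing leg, both positive. The \emph{bead moves} are the following two operations and their inverses.
\begin{enumerate}
\item[(B1)] Insert a bead, labeled by the identity, in the middle of an edge.
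\item[(B2)] Suppose an edge joins a bead labeled $u$ to a leg of sign $\pm$ at another internal vertex $v$. Erase the bead, and compose $f_v$ with $1\ot u^{\pm}\ot 1$ at that leg. (One precomposes if the leg is incoming and postcomposes if it is outgoing.)
\end{enumerate}
In (B2) we say the bead is \emph{absorbed} into $v$.

\begin{definition}
Let $\sC$ be linear. A symmetric monoidal functor from $\Bord_{\sC}$ or $\Bord^{\adm}_{\sC}$ to a linear category is \emph{weakly reasonable} if it is linear in each vertex label, and takes equal values on any two bordisms in its domain which differ by a bead move.
\end{definition}

A theory is \emph{reasonable}, in the sense of \cite[Section 7]{CN}, if it is linear in the vertex labels and invariant under skein relations. A skein relation replaces the part of a graph inside an embedded solid cylinder with another having the same Reshetikhin--Turaev evaluation. Bead moves are skein relations, so reasonable theories are weakly reasonable.

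Let $x$ and $y$ be two labelings of one marked surface, and let $w$ be a tuple of maps $w_i:x_i^{\pm}\to y_i^{\pm}$. Write $w_i=u_i^{\pm}$, as one can in a unique way. We denote by
\[
\Sigma[w]:\Sigma_x\to\Sigma_y
\]
the product $\Sigma\times[0,1]$ with a vertical strand over each marking, and a bead $u_i$ on the $i$-th strand. It is admissible. If $Z$ is weakly reasonable then $Z(\Sigma[w])$ is linear in each $w_i$, and bead moves give
\begin{equation}\label{eq:fun}
Z(\Sigma[w'])\,Z(\Sigma[w])=Z(\Sigma[w'w]),\qquad Z(\Sigma[1])=1.
\end{equation}

\subsection{Evaluation for symmetric categories}

For any ribbon category, the Reshetikhin--Turaev functor \cite[Theorem I.2.5]{Turaev} is a monoidal functor on labeled ribbon graphs in $\mathbb{R}^2\times[0,1]$. It sends a vertex to its label, and sends crossings, twists, cups, and caps to the corresponding structure maps. In the symmetric case it has the following familiar consequence (cf.\ \cite{KL,RSW}).

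\begin{lemma}\label{lem:ev}
Let $\sS$ be a linear, rigid, symmetric category with trivial twist. There is a weakly reasonable functor $\Ev:\Bord_{\sS}\to\sS$ with $\Ev(\Sigma_s)=s_I$ and $\Ev(\Sigma[w])=\ot_iw_i$.
\end{lemma}

\begin{proof}
Given $(M,T)$, forget $M$ and embed $T$ in $\mathbb{R}^2\times[0,1]$, keeping the orders on the legs and on the markings. Let $\Ev(T)$ be its Reshetikhin--Turaev evaluation. Any two embeddings differ by isotopies, crossing changes, and full twists of edges, so $\Ev(T)$ is well-defined. To check compatibility with gluing and disjoint union, use embeddings which are stacked or side by side. A permutation of strands evaluates to the symmetry. For a bead move, choose an embedding in which it is a skein relation. Linearity is clear.
\end{proof}

\section{Base change for TQFTs}\label{sect:base}

Fix a weakly reasonable theory $Z:\Bord^{\adm}_{\A}\to\Vect$. We extend it to labels in $\A^\ep$.

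\subsection{Constructing $Z^\ep$}

Let $(M,T):\Sigma_x\to\Sigma'_y$ be an admissible $\A^\ep$-labeled bordism, with marking sets $I$ and $J$. A \emph{state} $m$ assigns an integer $m_e$ to each edge of $T$. It restricts to functions $m|I$ and $m|J$ on the markings. At each internal vertex it selects an entry
\[
f_v^m=\varphi_v\ot u_v
\]
of the label $f_v$. So we obtain two new labelings of the same embedded graph. The first, $T^m_k$, has labels $k(m_e)$ and $\varphi_v$ in $\Vect^\ep$. The second, $T^m_{\A}$, has labels $x_e^{m_e}$ and $u_v$ in $\A$, and is admissible. Define the \emph{weight}
\[
\wt(T,m)=\Ev(T^m_k)\ot Z(M,T^m_{\A}).
\]
This expression is bilinear in each pair $(\varphi_v,u_v)$. By \eqref{eq:hom} it is therefore a well-defined linear function of each entry $f_v^m$.

\begin{definition}
We set
\[
Z^\ep(\Sigma_x)=\bigoplus_{m:I\to\ZZ}k(m)_I\ot Z(\Sigma_{x^m}),\qquad Z^\ep(M,T)=\sum_{\text{states }m}\wt(T,m).
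\]
Here $\Sigma_{x^m}$ has labels $x_i^{m_i}$, and $\wt(T,m)$ maps the summand indexed by $m|I$ to that indexed by $m|J$.
\end{definition}

Both sums are finite. Indeed, if an edge is labeled by the zero object then we may insert the bead $1=0$ on it. So $Z$ vanishes on such bordisms, and hence also on surfaces with a zero label.

We record the value on a cylinder $\Sigma[w]$, whose states are pairs of functions $m,n:I\to\ZZ$. If $\psi_i\ot t_i$ is the entry of $w_i$ from $m_i$ to $n_i$, then the weight of this state is
\begin{equation}\label{eq:cyl}
(\ot_i\psi_i)\ot Z(\Sigma[t]).
\end{equation}

\subsection{$Z^\ep$ is a field theory}

\begin{proposition}\label{prop:base}
The above formulas define a weakly reasonable functor $Z^\ep:\Bord^{\adm}_{\A^\ep}\to\Vect^\ep$.
\end{proposition}

\begin{proof}
\emph{Functoriality.} The weights are invariant under diffeomorphism and isotopy, and the weights of an identity bordism are the identities of the summands. A state on a composite $T'\circ T$ is a pair of states $(m',m)$ which agree on the middle surface. Its two labelings are the composites of those for $m'$ and $m$, since an identity vertex on a new circle has entry $1\ot 1$. As $\Ev$ and $Z$ are functors, its weight is $\wt(T',m')\wt(T,m)$. Summing over such pairs is matrix multiplication.

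\emph{Monoidality.} The monoidal structure on $Z$ gives isomorphisms
\[
\big(k(m)_I\ot Z(\Sigma_{x^m})\big)\ot\big(k(n)_J\ot Z(\Sigma'_{y^n})\big)\to \big(k(m)_I\ot k(n)_J\big)\ot Z(\Sigma_{x^m}\amalg\Sigma'_{y^n}),
\]
which sum to an isomorphism $F:Z^\ep(\Sigma_x)\ot Z^\ep(\Sigma'_y)\to Z^\ep(\Sigma_x\amalg\Sigma'_y)$. Also $Z^\ep(\emptyset)=Z(\emptyset)\cong k$. A state on a disjoint union is an arbitrary pair of states. So naturality, associativity, unitality, and symmetry of $F$ can be checked one state at a time, where they follow from the same properties of $\Ev$ and $Z$.

\emph{Linearity and bead moves.} Each weight is linear in each vertex label. After the move (B1), a state has weight $0$ unless it agrees on the two sides of the new bead. When it does agree the entry at the bead is $1\ot 1$, and we apply (B1) for $\Ev$ and $Z$.

Suppose finally that $T'$ is obtained from $T$ by absorbing a bead $u$ into $v$ along an edge $e$. A state $m$ on $T$ consists of a state $m'$ on $T'$ and an integer $m_e$. Apply (B2) for $\Ev$ and $Z$. By Section \ref{sect:entries}, we find that $\wt(T,m)$ is given by the formula for $\wt(T',m')$, with the entry at $v$ replaced by the composite of $f_v^m$ and the matching entry of $1\ot u^{\pm}\ot 1$. The sum of these composites over $m_e$ is the entry at $m'$ of the new label on $v$. Hence $\sum_{m_e}\wt(T,m)=\wt(T',m')$.
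\end{proof}

The maps $F$ do not involve $\ep$, and neither do the weights of a graph with labels in $\A^{\ZZ}$. So $Z^\ep$ restricts to a symmetric monoidal functor
\[
Z^{\gr}:\Bord^{\adm}_{\A^{\ZZ}}\to\Vect^{\ZZ},
\]
the \emph{graded base change} of $Z$. For labels in $\A$ only the state $m=0$ contributes, and we can take all $\varphi_v=1$. Thus $Z^{\gr}$ restricts to $Z$ on $\Bord^{\adm}_{\A}$.

\section{Bordisms and the differential}\label{sect:diff}

\subsection{Main conclusion}

\begin{theorem}[{cf.\ \cite[Theorems 9.2, 9.3]{CN}}]\label{thm:main}
Let $\A$ be a ribbon tensor category and let $Z:\Bord^{\adm}_{\A}\to\Vect$ be weakly reasonable.
\begin{enumerate}
\item[(1)] There is a symmetric monoidal functor $Z^\ast$ which restricts to $Z$ on $\Bord^{\adm}_{\A}$ and completes a commutative diagram
\[
\xymatrix{
\Bord^{\adm}_{\Ch(\A)}\ar[r]^{Z^\ast}\ar[d]_{\mathrm{forget}} & \Ch(\Vect)\ar[d]^{\mathrm{forget}}\\
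\Bord^{\adm}_{\A^{\ZZ}}\ar[r]^{Z^{\gr}} & \Vect^{\ZZ}.
}
\]
If $Z$ is a weakly reasonable theory on all of $\Bord_{\A}$, the same holds without admissibility.
\item[(2)] If $\A$ is modular then $Z_{\A}$ is weakly reasonable. For each connected genus $g$ surface there is an isomorphism of cochains
\[
Z^\ast_{\A}(\Sigma_x)\cong\Hom^\ast_{\A}(\one,E^{\ot g}\ot x_I)
\]
which is natural in the labels, where $E=\int_{a\in\A}a\ot a^\ast$.
\end{enumerate}
\end{theorem}

We prove (1) in this section and (2) in the next.

\subsection{The differential}

Let $\Sigma_x$ be labeled by cochains $x_1,\dots,x_n$. Using the basis vectors $1\ot\cdots\ot 1$ of the lines $k(m)_I$, write $Z^{\gr}(\Sigma_x)=\oplus_mZ(\Sigma_{x^m})$, with the $m$-th summand in degree $\sum_i\pm m_i$. The differential on the cochain $x_i^{\pm}$ has components $d_i:(x_i^{m_i})^{\pm}\to(x_i^{m_i\pm1})^{\pm}$. By \eqref{eq:fun} and linearity, the operators
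\[
\partial_i=Z(\Sigma[1,\dots,d_i,\dots,1])
\]
commute with one another and square to zero. So they define an $n$-fold complex.

\begin{definition}
Let $Z^\ast(\Sigma_x)$ be the associated total complex. That is, $Z^\ast(\Sigma_x)$ is $Z^{\gr}(\Sigma_x)$ with the differential
\begin{equation}\label{eq:D}
D|_{Z(\Sigma_{x^m})}=\sum_{i}(-1)^{m_1+\cdots+m_{i-1}}\,\partial_i.
\end{equation}
For a bordism we set $Z^\ast(M,T)=Z^{\gr}(M,T)$.
\end{definition}

Write $\Sigma[\gamma]$ for the cylinder attached to the tuple $(\gamma_{x_i^{\pm}})_i$, and $\Sigma[\gamma^{-1}]$ for the one attached to its inverse.

\begin{lemma}\label{lem:D}
$Z^\ep(\Sigma[\gamma])=1+\ep D=\gamma_{Z^\ast(\Sigma_x)}$.
\end{lemma}

\begin{proof}
The diagonal entries of $\gamma_{x_i^{\pm}}$ are $1\ot1$, and its other nonzero entries are $\ep\sigma\ot d_i$. Now use \eqref{eq:cyl}. The states with only diagonal entries contribute the identity. Those with two or more off-diagonal entries contribute $0$, as $\ep^2=0$. A single off-diagonal entry, on the $i$-th strand, contributes $\ep(1\ot\cdots\ot\sigma\ot\cdots\ot1)\ot\partial_i$. By the Koszul rule this is $\ep$ times the $i$-th term of \eqref{eq:D}.
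\end{proof}

\subsection{Commuting with bordisms}

\begin{proposition}\label{prop:comm}
For every $(M,T):\Sigma_x\to\Sigma'_y$ in $\Bord^{\adm}_{\Ch(\A)}$, the map $Z^\ast(M,T)$ is a cochain map.
\end{proposition}

\begin{proof}
View $T$ as an $\A^\ep$-labeled graph. On each edge, with label $z$ say, insert an identity bead and split it into a bead $\gamma_z^{-1}$ next to the tail and a bead $\gamma_z$ next to the head. Then absorb each new bead into the vertex at its end of the edge, whenever that vertex is internal. These are bead moves, and they preserve admissibility since no edge label is lost.

Consider an internal vertex $v$ of $T$. By Lemma \ref{lem:gamma}(c), the map absorbed at a leg labeled $z$ is as follows:
\[
\begin{array}{c|cc}
 & \text{positive leg} & \text{negative leg}\\ \hline
\text{incoming} & \gamma_z & (\gamma_z^{-1})^\ast=\gamma_{z^\ast}\\[2pt]
\text{outgoing} & \gamma_z^{-1} & (\gamma_z)^\ast=\gamma_{z^\ast}^{-1}.
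\end{array}
\]
By Lemma \ref{lem:gamma}(b) the new label on $v$ is $\gamma_{x_{\mathrm{out}(v)}}^{-1}\,f_v\,\gamma_{x_{\mathrm{in}(v)}}$. This equals $f_v$, because $f_v$ is a cochain map.

We are left with the original graph $T$, together with one bead next to each marking. On the outgoing boundary this bead is $\gamma_z$ at a positive marking and $\gamma_z^{-1}$ at a negative one. By Lemma \ref{lem:gamma}(c) these are the beads of $\Sigma'[\gamma]$. On the incoming boundary heads and tails are exchanged, and we find the beads of $\Sigma[\gamma^{-1}]$. Proposition \ref{prop:base} now gives
\[
Z^\ep(M,T)=Z^\ep(\Sigma'[\gamma])\,Z^\ep(M,T)\,Z^\ep(\Sigma[\gamma^{-1}]).
\]
By \eqref{eq:fun} and Lemma \ref{lem:D}, this says that $Z^\ast(M,T)\,\gamma_{Z^\ast(\Sigma_x)}=\gamma_{Z^\ast(\Sigma'_y)}\,Z^\ast(M,T)$. We conclude by Lemma \ref{lem:gamma}(a), applied to linear cochains.
\end{proof}

\subsection{Symmetric monoidality}

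\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
By Proposition \ref{prop:comm}, $Z^\ast$ is a functor to $\Ch(\Vect)$ which lifts $Z^{\gr}$. Apply naturality of $F$ to the morphism $\Sigma[\gamma]\amalg\Sigma'[\gamma]=(\Sigma\amalg\Sigma')[\gamma]$. By Lemma \ref{lem:D} we get $F(\gamma\ot\gamma)=\gamma F$, so $F$ is a cochain map by Lemma \ref{lem:gamma}(a) and (b). The unit isomorphism is a map between complexes concentrated in degree $0$. The coherence diagrams commute because they commute for $Z^{\gr}$. Since $Z^{\gr}$ restricts to $Z$, so does $Z^\ast$.

Admissibility was used only to ensure that $Z$ is defined on the bordisms which appear. So the same proof applies to a theory defined on all of $\Bord_{\A}$.
\end{proof}

\section{State spaces, partition functions, and homotopy equivalence}\label{sect:states}

\subsection{The universal Lyubashenko theory}

As in \cite{CN}, the theory $Z_{\A}$ is obtained from the functor $\mathrm{V}_{\A}$ of \cite{DGGPR} by reversing orientations and taking linear duals. With this convention the facts we need read as follows.

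\begin{theorem}[{\cite[Theorem 4.12, Propositions 4.11, 4.17]{DGGPR}}]\label{thm:dggpr}
For modular $\A$, the functor $Z_{\A}:\Bord^{\adm}_{\A}\to\Vect$ is symmetric monoidal and linear in each vertex label. Furthermore:
\begin{enumerate}
\item[(a)] It is invariant under a skein relation in a solid cylinder $B\subseteq M$, provided the component of $M$ containing $B$ has outgoing boundary or has a projective edge not contained in $B$.
\item[(b)] For a connected genus $g$ surface with a single positive marking $a$, there is an isomorphism $Z_{\A}(\Sigma_a)\cong\Hom_{\A}(\one,E^{\ot g}\ot a)$, natural in $a$.
\end{enumerate}
\end{theorem}

In \cite{DGGPR} the space in (b) appears as $\Hom_{\A}(C^{\ot g}\ot a^\ast,\one)$, where $C\cong E^\ast$ is the coend. The isomorphism uses such a morphism to label the vertex at which the marked strand ends, in a fixed graph in a handlebody. Naturality amounts to absorbing a bead into that vertex.

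\subsection{State spaces for $Z^\ast_{\A}$}

\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
A bead move is a skein relation in a cylinder which contains no entire edge of the graph with fewer vertices. When that graph is admissible, Theorem \ref{thm:dggpr}(a) applies. So $Z_{\A}$ is weakly reasonable.

Let $\Sigma_a$ be connected of genus $g$, with labels in $\A$. We merge its markings in the usual way (cf.\ \cite[Section 8.4]{CN}). In $\Sigma\times[0,1]$, let strands rise from the markings, along fixed paths, to form the incoming legs of one vertex, in the order given by $I$. Give this vertex the label $1_{a_I}$ and a single positive outgoing strand labeled $a_I$. We obtain a bordism $\mu:\Sigma_a\to\Sigma_{a_I}$.

The two composites of $\mu$ with its mirror image in $[0,1]$ reduce to identities, by isotopy and a skein relation around the two vertices. So $Z_{\A}(\mu)$ is invertible. Moreover, absorbing beads turns $\mu\circ\Sigma[t]$ and $\Sigma[\ot_it_i]\circ\mu$ into the same graph. Theorem \ref{thm:dggpr}(b) therefore provides isomorphisms
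\begin{equation}\label{eq:states}
Z_{\A}(\Sigma_a)\cong\Hom_{\A}(\one,E^{\ot g}\ot a_I)
\end{equation}
under which $Z_{\A}(\Sigma[t])$ is composition with $1\ot t_1\ot\cdots\ot t_n$.

For labels $x$ in $\Ch(\A)$, sum \eqref{eq:states} over the labelings $a=x^m$ to get a graded isomorphism
\[
Z^\ast_{\A}(\Sigma_x)\cong\bigoplus_m\Hom_{\A}(\one,E^{\ot g}\ot x^m_I)=\Hom^\ast_{\A}(\one,E^{\ot g}\ot x_I).
\]
It takes $\partial_i$ to composition with $d_i$ in the $i$-th factor, so it takes \eqref{eq:D} to the Leibniz formula for the differential on the right. For a tuple $w$ of cochain maps, \eqref{eq:cyl} gives
\begin{equation}\label{eq:tot}
Z^\ast(\Sigma[w])=\oplus_mZ(\Sigma[w^m]),
\end{equation}
where $w^m$ is the tuple of components on the $(x_i^{m_i})^{\pm}$. For $Z=Z_{\A}$ this corresponds to composition with $1\ot w_1\ot\cdots\ot w_n$, which proves naturality.
\end{proof}

\begin{remark}
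Partition functions can be read off from the definition. For instance, let $T$ be a knot in a closed connected manifold $M$, labeled by a complex of projectives $x$ and its identity map. A state is a single integer $m$, and a circle labeled $k(m)$ evaluates to $(-1)^m$. So $Z^\ast_{\A}(M,T)=\sum_m(-1)^mZ_{\A}(M,T^m_{\A})$, as in \cite[Section 12.4]{CN}.
\end{remark}

\subsection{Homotopy equivalence}

An \emph{algebraic homotopy equivalence} is a $\Ch(\A)$-labeled cylinder $\Sigma[w]$ whose beads are homotopy equivalences. Since duality preserves homotopies, it is the same to ask that each $w_i$ be a homotopy equivalence.

\begin{theorem}[{cf.\ \cite[Theorem 13.3]{CN}}]\label{thm:htop}
For any weakly reasonable $Z$, the functor $Z^\ast$ sends algebraic homotopy equivalences to homotopy equivalences.
\end{theorem}

\begin{proof}
By \eqref{eq:fun} it suffices to show that $w\mapsto Z^\ast(\Sigma[w])$ preserves homotopies in one variable at a time. So suppose $w$ and $w'$ are identities away from the index $j$, and that $w_j-w'_j=dh+hd$ for a map $h$ of degree $-1$. Define
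\[
H|_{Z(\Sigma_{x^m})}=(-1)^{m_1+\cdots+m_{j-1}}\,Z(\Sigma[1,\dots,h,\dots,1]),
\]
using the component of $h$ on $(x_j^{m_j})^{\pm}$. For $i\neq j$, the two terms of $DH+HD$ which involve $\partial_i$ are equal up to sign, by \eqref{eq:fun}. Their signs are opposite, since the operator at the smaller index changes the sign attached to the larger one. The terms with $i=j$ have sign $+1$, and by \eqref{eq:tot} they sum to $Z^\ast(\Sigma[w])-Z^\ast(\Sigma[w'])$.
\end{proof}

\appendix

\section{Comparison of graded theories}\label{sect:compare}

In \cite{CN} the bottom row of the diagram in Theorem \ref{thm:main} is a functor $\underline{Z}=Z(\Vect^{\ZZ})$. It is defined so as to have two properties \cite[Sections 6.4, 7.2, 7.4]{CN}:
\begin{enumerate}
\item[(i)] It factors through the linearly reduced bordism category, whose relations include linearity and the bead moves. So it is weakly reasonable.
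\item[(ii)] Its pullback to bordisms labeled in $\Vect^{\ZZ}\times\A$, along \eqref{eq:prod}, is monoidally isomorphic to $\Ev\ot Z$.
\end{enumerate}
These properties identify it with our functor.

\begin{proposition}
Any weakly reasonable $Y:\Bord^{\adm}_{\A^{\ZZ}}\to\Vect^{\ZZ}$ which satisfies {\rm(ii)} is monoidally isomorphic to $Z^{\gr}$. The same holds without admissibility.
\end{proposition}

\begin{proof}
For $m:I\to\ZZ$, let $\Sigma_{x,m}$ be the surface with labels $k(m_i)\ot x_i^{m_i}$. The projections and inclusions for the corresponding summands of the $x_i^{\pm}$ define cylinders $P_m:\Sigma_x\to\Sigma_{x,m}$ and $Q_m:\Sigma_{x,m}\to\Sigma_x$.

Given $(M,T)$, insert an identity bead on every edge. Expand it as $\sum_p\iota_p\pi_p$, where $\pi_p$ and $\iota_p$ are the projection and inclusion for the summand $k(p)\ot x_e^p$. Split each term into two beads, and absorb these at the ends of the edge as in Proposition \ref{prop:comm}. The result is
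\begin{equation}\label{eq:expand}
Y(M,T)=\sum_{\text{states }m}Y(Q_{m|J})\,Y(M,T^m)\,Y(P_{m|I}),
\end{equation}
where $T^m$ has edge labels $k(m_e)\ot x_e^{m_e}$ and vertex labels $f_v^m$.

At an identity bordism this reads $\sum_mY(Q_m)Y(P_m)=1$. Also $Y(P_n)Y(Q_m)=\delta_{nm}$, by \eqref{eq:fun} and linearity. So the $Y(P_m)$ and (ii) give an isomorphism
\[
Y(\Sigma_x)\cong\oplus_mY(\Sigma_{x,m})\cong Z^{\gr}(\Sigma_x).
\]
It is natural by \eqref{eq:expand}, since (ii) identifies $Y(M,T^m)$ with $\wt(T,m)$. It is monoidal because the $P_m$ are compatible with disjoint union.
\end{proof}

After transporting the differentials along this isomorphism, Theorems \ref{thm:main} and \ref{thm:htop} hold with $\underline{Z}$ in place of $Z^{\gr}$. This is the form in which they are stated in \cite{CN}.

\end{document}
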